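# A direct proof of the algebraic Effros–Hahn theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev and Exel proved that every ideal of the partial crossed product $\mathcal L_c(X)\rtimes G$ is an intersection of ideals induced from isotropy groups. Their proof, and Steinberg's shorter one, disintegrate a representation whose kernel is the given ideal. We give a proof from the definitions that needs no disintegration. It consists of two short lemmas and one chain of inclusions. It works over any commutative ring and extends to all ample groupoids. In a separate final section we show that the inducing ideals cannot always be taken primitive, even when the given ideal is primitive.

## 1. Known proofs and what is new

The theorem is due to Dokuchaev and Exel [DE, Theorem 6.3], for coefficients in a field and partial actions with clopen domains. They realize the ideal as the kernel of a representation, then disintegrate and "discretize" that representation. They show that the kernel is unchanged, and identify the orbit summands with induced modules. Demeneghi [D] extended this method to inverse semigroup crossed products and Steinberg algebras.

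The simplest previous proof I know is Steinberg's [S3, Theorem 5], which covers ample groupoids over commutative rings. It rests on his disintegration theorem [S2], which identifies modules with equivariant sheaves. The generalization in [CGS] also uses disintegration. Even if Steinberg's argument is reduced to what it needs, for an ideal $J$ of the algebra $A$ one must:

1. construct the stalks of $A/J$;
2. construct a well-defined action of the groupoid on those stalks;
3. realize $A/J$ equivariantly as a module of sections;
4. compare its annihilator with those of the induced modules, by a computation in each direction.

**The new proof avoids these constructions.** Induction at a point $x$ is defined by a bimodule $M_x$ with a pairing, and we work directly with the submodule $JM_x$. The inducing ideal is $\langle M_x,JM_x\rangle$. With this choice one inclusion holds by definition. The other needs one separation of finitely many points and one finite subcover.

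Both devices are standard. Separation of orbit points is used to show that induction preserves simplicity ([S1], [DE, 3.7]). The covering argument is a local–global principle of the kind used by Pierce [P], and it occurs as one step of the original proof [DE, 5.13]. Passing from a submodule to an ideal through a pairing is modelled on Rieffel's theory of induction [R]. What is new is that these devices, applied to $JM_x$, already give the whole theorem.

Section 2 recalls the definitions. Section 3 is the complete proof and quotes no results. Sections 4 and 5 are complements.

## 2. Definitions and statement

Let $K$ be a commutative ring with $1$. Let $X$ be a locally compact, totally disconnected Hausdorff space, that is, a Hausdorff space with a basis of compact open sets.

Let a group $G$ act partially on $X$ by homeomorphisms $x\mapsto gx$ from $X_{g^{-1}}$ onto $X_g$, where the sets $X_g$ are open. Thus $1x=x$ for all $x$. Whenever $lx$ is defined, $g(lx)$ is defined if and only if $(gl)x$ is, and then the two are equal.

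Let $\mathcal L_c(X)$ be the algebra of locally constant functions $f:X\to K$ for which the open set $\operatorname{supp}f=\{y:f(y)\ne0\}$ is compact. The crossed product $A=\mathcal L_c(X)\rtimes G$ consists of the finite sums $\sum_g f_g\Delta_g$ with $f_g\in\mathcal L_c(X)$ and $\operatorname{supp}f_g\subseteq X_g$. Its product is

$$
(f\Delta_g)(f'\Delta_h)=f''\Delta_{gh},\qquad
f''(y)=\begin{cases}f(y)f'(g^{-1}y)&\text{if }y\in X_g,\\0&\text{otherwise.}\end{cases}\tag{1}
$$

For $U\subseteq X$ compact open, we identify the indicator function $1_U$ with $1_U\Delta_1$.

For $x\in X$ put

$$
S_x=\{g\in G: gx\text{ is defined}\},\qquad H_x=\{g\in S_x:gx=x\}.
$$

The set $S_x$ is a union of left cosets of the isotropy group $H_x$. For $k,l\in S_x$, we have $kx=lx$ if and only if $k^{-1}l\in H_x$. Let $M_x$ be the span of $\{\delta_l:l\in S_x\}$ in the group algebra $KG$. We drop the subscript when $x$ is fixed.

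The algebra $KH$ acts on $M$ by right multiplication, and $A$ acts on the left by

$$
(f\Delta_g)\delta_l=\begin{cases}f(glx)\,\delta_{gl}&\text{if }gl\in S,\\0&\text{otherwise.}\end{cases}\tag{2}
$$

This is an action: both bracketings of $(f\Delta_g)(f'\Delta_h)\delta_l$ give $f(ghlx)f'(hlx)\delta_{ghl}$ if $hl,ghl\in S$, and $0$ otherwise. The two actions commute, because the scalar in (2) depends on $l$ only through $lx$.

Define a $K$-bilinear pairing $M\times M\to KH$ by

$$
\langle\delta_k,\delta_l\rangle=\begin{cases}\delta_{k^{-1}l}&\text{if }kx=lx,\\0&\text{otherwise.}\end{cases}\tag{3}
$$

Ideals are two-sided. As in [DE, Definition 3.10], the ideal of $A$ *induced* by an ideal $I$ of $KH_x$ is

$$
\operatorname{Ind}_x(I)=\{b\in A:\langle n,bm\rangle\in I\text{ for all }n,m\in M_x\}.
$$

A product or pairing of sets, such as $JM$ or $\langle M,JM\rangle$, denotes the set of finite sums of products or pairings of their elements.

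**Theorem.** *Let $J$ be an ideal of $A$. For each $x\in X$, the set $I_x=\langle M_x,JM_x\rangle$ is an ideal of $KH_x$, and*

$$
J=\bigcap_{x\in X}\operatorname{Ind}_x(I_x).
$$

Taking $K$ to be a field and the sets $X_g$ to be clopen gives [DE, Theorem 6.3].

## 3. The proof

**Lemma 1.** *Fix $x\in X$. For every $m\in M$ we have $m\in M\langle M,m\rangle\subseteq Am$.*

*Proof.* By (3), $\delta_l\langle\delta_l,m\rangle$ is the part of $m$ supported on the coset $lH$. Summing over cosets gives $m\in M\langle M,m\rangle$.

Now let $k,l\in S$ and put $g=kl^{-1}$, so that $kx=g(lx)\in X_g$. Only finitely many $\delta_s$ occur in $m$. Choose a compact open set $V$ with $kx\in V\subseteq X_g$ that contains none of the corresponding points $gsx$ other than $kx$. For these $s$, the point $gsx$ is defined and lies in $V$ exactly when $sx=lx$. Hence (2) and (3) give

$$
\delta_k\langle\delta_l,m\rangle=(1_V\Delta_g)\,m\in Am.\qquad\square
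$$

**Lemma 2.** *Let $J$ be an ideal of $A$ and let $b\in A$. If $b\delta_1\in J\delta_1$ in $M_x$ for every $x\in X$, then $b\in J$.*

*Proof.* For $a=\sum f_g\Delta_g$, consider the compact open set $D(a)=\bigcup_g g^{-1}(\operatorname{supp}f_g)$. By (1), we have $a1_{D(a)}=a$, and $a1_U=0$ whenever $U$ misses $D(a)$. By (2), the element $a\delta_1=\sum_{g\in S_x}f_g(gx)\delta_g$ of $M_x$ vanishes exactly when $x\notin D(a)$.

Given $x$, choose $j\in J$ with $(b-j)\delta_1=0$ in $M_x$. Some compact open neighbourhood $U$ of $x$ then misses $D(b-j)$, so $b1_U=j1_U\in J$. Cover $D(b)$ by finitely many such sets $U_i$, and partition it into compact open sets $W_i\subseteq U_i$. Then

$$
b=b1_{D(b)}=\sum_i(b1_{U_i})1_{W_i}\in J.\qquad\square
$$

**Proof of the theorem.** Fix $x$. The set $I_x$ is an ideal, because

$$
\delta_h\langle n,jm\rangle\delta_{h'}=\langle n\delta_{h^{-1}},\,j(m\delta_{h'})\rangle\qquad(h,h'\in H).
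$$

By the definition of $I_x$, we have $J\subseteq\operatorname{Ind}_x(I_x)$.

Lemma 1 with $m=\delta_1$ gives $M=A\delta_1$. So for $b\in\operatorname{Ind}_x(I_x)$, the two halves of Lemma 1 give

$$
b\delta_1\in M\langle M,b\delta_1\rangle\subseteq MI_x=M\langle M,JM\rangle\subseteq JM=J\delta_1.\tag{4}
$$

If $b\in\operatorname{Ind}_x(I_x)$ for every $x$, then $b\in J$ by Lemma 2. $\blacksquare$

## 4. Complements

### 4.1. The explicit form

Put $F_x(a)=\langle\delta_1,a\delta_1\rangle=\sum_{h\in H_x}f_h(x)\delta_h$ for $a=\sum f_g\Delta_g$. Dokuchaev and Exel also show [DE, 6.4] that one may induce from the ideals $F_x(J)$, using only one point of each orbit. Both refinements follow from (4).

First, $I_x=F_x(J)$. The inclusion $\supseteq$ is clear. If $c\in I_x$, then $c=\delta_1c\in MI_x\subseteq J\delta_1$, so $c=\langle\delta_1,c\rangle\in F_x(J)$.

Second,

$$
\operatorname{Ind}_x(I_x)=\{b\in A:bM_x\subseteq JM_x\}.
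$$

Here $\supseteq$ follows from the definition of $I_x$, and $\subseteq$ is (4) with $bm$ in place of $b\delta_1$. For $k\in S_x$, the map $\delta_l\mapsto\delta_{lk}$ is an isomorphism of left $A$-modules $M_{kx}\to M_x$, by (2). Hence $\operatorname{Ind}_x(I_x)$ depends only on the orbit of $x$.

### 4.2. Ample groupoids

The same proof gives the more general theorem of Demeneghi and Steinberg, so its brevity does not come from restricting to partial actions.

Let $\mathcal G$ be an ample groupoid, not necessarily Hausdorff, with Hausdorff unit space $X$, source map $d$ and range map $r$. Its Steinberg algebra $A$ is spanned by the indicator functions of compact open bisections, with $1_B1_C=1_{BC}$.

For $x\in X$, let $S=d^{-1}(x)$ and let $H$ be the isotropy group. The induction bimodule $M$ of [S1] is the free $K$-module on $\{\delta_l:l\in S\}$. Here $1_B\delta_l=\delta_{\beta l}$ if $B$ contains an arrow $\beta$ with $d(\beta)=r(l)$, and $1_B\delta_l=0$ otherwise. Read $r(l)$ for $lx$ and $\delta_x$ for $\delta_1$, and define the pairing and $\operatorname{Ind}_x$ as before. Only two steps of Section 3 need adjusting.

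*In Lemma 1*, replace $1_V\Delta_g$ by $1_B$. Take for $B$ a compact open bisection containing $kl^{-1}$ such that $d(B)$ avoids the finitely many points $r(s)\ne r(l)$ with $\delta_s$ occurring in $m$.

*In Lemma 2*, we need two facts about an element $a=\sum_i c_i1_{B_i}$:

- $a=a1_D$ for some compact open $D\subseteq X$;
- if $a\delta_x=0$, then $a1_U=0$ for some compact open neighbourhood $U\subseteq X$ of $x$.

For the first, take $D=\bigcup_i d(B_i)$. For the second, choose $U$ disjoint from each closed set $d(B_i)$ that omits $x$, and inside each open set $d(B_i\cap B_j)$ that contains $x$. If $B_i$ has no arrow with source $x$, then $B_iU$ is empty. Otherwise $B_iU$ depends only on that arrow $\gamma$, since $\gamma\in B_i\cap B_j$ implies $B_iU=(B_i\cap B_j)U=B_jU$. The $c_i$ with $\gamma\in B_i$ add up to the coefficient of $\delta_\gamma$ in $a\delta_x$, which is $0$. Hence $a1_U=\sum_i c_i1_{B_iU}=0$.

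The theorem therefore holds for $\mathcal G$. To match the wording of [S3], note that the first half of Lemma 1 gives $MI=\{m:\langle M,m\rangle\subseteq I\}$. So $\operatorname{Ind}_x(I)$ is the annihilator of the induced module $M/MI\cong M\otimes_{KH}(KH/I)$.

## 5. The inducing ideals cannot always be primitive

Steinberg [S3, Section 2.3] records a conjecture of Exel: every primitive ideal of an ample groupoid algebra is the annihilator of a module induced from a *simple* isotropy module. The module induced from a $KH_x$-module $V$ has annihilator $\operatorname{Ind}_x(\operatorname{Ann}V)$ [DE, 3.11]. So the conjecture says that primitive ideals are induced from primitive ideals.

Steinberg proves this when every nonzero module over each isotropy algebra has a maximal submodule. The following example, which I have not seen in the literature, shows that it fails in general. It adapts the classical fact that $1-tu$ generates a maximal ideal of $K[t]_{(t)}[u]$. See [N] for a related use of that fact.

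**Proposition.** *For every field $K$, there is an action of an abelian group on the Cantor set such that $A$ has a primitive ideal which is not an intersection of ideals induced from primitive ideals.*

*Proof.* Let $R$ be the local ring $K[t]_{(t)}$ and let $H=R^\times$. The natural map $\rho:KH\to R$ is onto, since for each $z\in R$ either $z$ or $1+z$ is a unit. Put $N=\ker\rho$, and choose $\tau\in KH$ with $\rho(\tau)=t$.

Let $G=\mathbb Z\times H$ act on the space $X$ of $2$-adic integers, with $\mathbb Z$ acting by translation and $H$ acting trivially. Every isotropy group equals $H$. The algebra $A$ is unital and contains $KH$ as a central subalgebra. For $c\in KH$ we have $\langle n,cm\rangle=\langle n,m\rangle c$. Hence, for every $x$ and every ideal $I$ of $KH$,

$$
\operatorname{Ind}_x(I)\cap KH=I.\tag{5}
$$

Let $A'$ be the crossed product by $\mathbb Z$ of the locally constant $R$-valued functions on $X$. The map $f\Delta_{(i,h)}\mapsto hf\Delta_i$ is a unital homomorphism $A\to A'$ extending $\rho$. In both algebras, write $u$ for the invertible element given by the generator of $\mathbb Z$.

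The element $1-tu$ has no left inverse in $A'$. Indeed, if $a=\sum_{i=p}^q f_iu^i$ with $f_p,f_q\neq0$, then $a(1-tu)$ has the nonzero terms $f_pu^p$ and $-tf_qu^{q+1}$ in different degrees.

It follows that $N$ and $1-\tau u$ lie in a common maximal left ideal $L$ of $A$. Let $P=\operatorname{Ann}(A/L)$, a primitive ideal contained in $L$. Since $N$ is central, $N\subseteq P$. Also $\tau\notin P$, for otherwise $1=(1-\tau u)+\tau u\in L$.

Suppose that $P\subseteq\operatorname{Ind}_x(I)$ with $I$ primitive. Then $I$ is a maximal ideal of the commutative ring $KH$, and it contains $N$ by (5). As $R$ is local, $I=\rho^{-1}(tR)$. So $\tau\in\operatorname{Ind}_x(I)$, again by (5). Thus every intersection of such induced ideals contains $\tau$, and none equals $P$. $\square$
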